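# A short proof of the Donagi–Livné theorem on nine-nodal cubics and quaternionic abelian fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi and Livné proved that Donagi's correspondence χ takes the nine-nodal cubic threefolds to the quaternionic abelian fourfolds. We give a direct proof. The point of order two attached to the cubic is expressed by six vanishing thetanulls. The associated curve of genus 9 is therefore given by the square root of a product of six linear forms, and the quaternion action can be read off from this equation. The equation also yields a new formula: the fourfold attached to $x_1x_2x_3=\alpha y_1y_2y_3,\ \sum x_i=\sum y_i$ is isogenous to $E^4$, where $j(E)=64(4\alpha-1)^3/\alpha$.

## 1. Statement

We work over $\mathbf C$. The index $i$ runs over $1,2,3$ modulo 3.

### The correspondence χ

A *nine-nodal cubic* is a cubic threefold $X$ whose only singularities are nodes, with a set of nine of them marked. As in [DL], this includes Segre's ten-nodal cubic. A *ruling* is given by three planes of $X$ that meet pairwise in points and contain no unmarked node. It consists of the lines of $X$ meeting all three planes.

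The planes through a line $l\subset X$ cut out residual conics. The singular conics are parametrized by a plane quintic $Q$, and their components by a double cover $\widetilde Q_\sigma\to Q$. If this cover is étale, $\sigma$ denotes its line bundle of order two. Call $l$ *good* if $Q$ is a nodal curve. This is the standing assumption on quintics in [DL, §5.3]. We shall see that the general line of every ruling is good.

The definition of χ rests on the following classical fact ([M]; [ACGH, Ch. VI, Exercises F]; [B2, Ch. VI]).

**Fact.** *Let $Y\subset\mathbf P^4$ be a smooth complete intersection of three quadrics, with canonical class $K$.*

- *The singular quadrics containing $Y$ form a nodal plane quintic $Q$. Its nodes are the quadrics of rank 3.*
- *The families of planes on these quadrics cut out the pencils of degree 4 on $Y$. This gives a double cover $\pi:W=W^1_4(Y)\to Q$, with involution $\iota w=K-w$. It is branched exactly at the nodes, along both branches. The point $\theta_n$ over a node $n$ satisfies $2\theta_n=K$.*
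- *The Prym variety $P=(\ker\mathrm{Nm})^0\subset\mathrm{Pic}^0W$ admits a polarized isomorphism $\varphi:P\to JY$ such that, for smooth points $w,w'\in W$,*
$$\varphi\big(\mathcal O_W(w-\iota w-w'+\iota w')\big)=w-w'.\tag{1}$$

The last assertion is usually stated for general $Y$. It follows for all $Y$ by specialization. Indeed, $P$ and $JY$ form abelian schemes over the smooth space of such nets of quadrics [B1], so the isomorphism extends, and (1) persists by continuity.

Here is the recipe for χ ([D, §5], [DL, §§5.3–5.4]). Given $(X,l)$, take the *allowable* cover $\widetilde Q_\nu\to Q$, branched at all the nodes. One must check two conditions:

- $\nu$ is *even*: the cover is $W^1_4(Y)\to Q$ for a curve $Y$ of genus 5.
- $\sigma$ is *orthogonal* to $\nu$: the bundle $\pi^*\sigma$ lies in $P$.

Then $\nu$ defines the allowable lift $\delta$ of $X$. The point $\mu=\varphi(\pi^*\sigma)$, which is the image of $\sigma$ under Mumford's isomorphism, defines an étale double cover $\widetilde Y\to Y$. One sets
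$$\chi(X,\delta)=\mathrm{Prym}(\widetilde Y/Y).$$

A *quaternionic abelian fourfold* is the Prym variety of $\widetilde C\to\widetilde C/\{\pm1\}$, where $\widetilde C$ is a curve of genus 9 with a free action of the quaternion group $Q_8$.

**Theorem 1** (Donagi–Livné [DL, §5.4]). *For a good line in a ruling of a nine-nodal cubic, $\nu$ is even and orthogonal to $\sigma$. The constructions $(X,l)\mapsto(Q,\sigma)\mapsto\widetilde Y$ give bijections between the isomorphism classes of:*

1. *nine-nodal cubics with a ruling and a good line in it;*
2. *nodal quintics $Q=L_1\cup L_2\cup L_3\cup\Delta$, made of a triangle and a possibly reducible conic, with an étale double cover $\bigcup L_i^\epsilon\cup\Delta^0\cup\Delta^1$ $(\epsilon=0,1)$ in which each copy of $\Delta$ meets each $L_i^\epsilon$ once, and $L_i^\epsilon$ meets $L_j^{\epsilon'}$ exactly when $i\ne j$ and $\epsilon\ne\epsilon'$;*
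3. *curves of genus 9 with a free action of $Q_8$.*

*In particular, χ takes the nine-nodal cubics, with their allowable lifts, onto the quaternionic abelian fourfolds.*

We identify actions that differ by an automorphism of $Q_8$. Distinguishing them amounts to numbering the three planes in (1) and the three lines in (2), and the proof is unchanged.

**Theorem 2.** *For $\alpha\in\mathbf C^*$ let*
$$X(\alpha):\qquad x_1x_2x_3=\alpha\,y_1y_2y_3,\qquad \textstyle\sum x_i=\sum y_i .$$
*The principally polarized fourfold $A_\alpha=\chi(X(\alpha),\delta)$ does not depend on the ruling or on the good line. It is isogenous to $E^4$, where*
$$j(E)=64(4\alpha-1)^3/\alpha .$$
*The $A_\alpha$ fill the whole Shimura curve in $\mathcal A_4$ on which they lie.*

### Previous work and what is new

The correspondence χ is due to Donagi [D]. The case of the Segre cubic is due to Varley [V] and Donagi [D, 5.17]. Quaternionic Pryms were also studied by van Geemen and Verra [GV].

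The only proof of Theorem 1 that I know is that of [DL]. It relates (1) and (2) through the components of the Fano surface and the trigonal construction for reducible curves. It relates (2) and (3) indirectly. Both parameter spaces are shown to be irreducible, one of them by a mapping class group argument, and the problem is then specialized to the known case of the Segre cubic.

The proof in §§2–4 uses none of these tools, and it does not assume the Segre case. A determinant computation relates (1) and (2). The explicit equation (6) for $\widetilde Y$ relates (2) and (3). Three elementary ingredients are shared with [DL] and are proved again here: Segre's normal form [Se], the model for $Y$ (see also [BO], [Br]), and the count of quaternion covers.

Theorem 2 is a supplement, not needed for Theorem 1. The isogeny to a fourth power and the surjectivity are in [DL]. The formula for $j(E)$ appears to be new. It also gives the independence of $l$ without the tetragonal construction.

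## 2. The quintics

Choose coordinates $u_1,u_2,u_3$ in which the vertices of the triangle are the basis vectors $e_i$, and $L_i$ joins $e_i$ to $e_{i+1}$. The quintic is nodal exactly when $\Delta$ misses the vertices and meets each side in two distinct points. After rescaling the $u_i$, this means
$$\Delta:\quad \sum u_i^2+\sum(m_i+m_i^{-1})\,u_iu_{i+1}=0,\qquad m_i\ne0,\pm1.\tag{2}$$
The two points of $\Delta\cap L_i$ are
$$n_i=e_i-m_ie_{i+1},\qquad n_i'=e_i-m_i^{-1}e_{i+1}.$$

A cover as in Theorem 1(2) is obtained by gluing the trivial covers of $L_1,L_2,L_3,\Delta$. The gluing is crosswise at the vertices and at exactly one of $n_i,n_i'$ for each $i$. Replacing $m_i$ by $m_i^{-1}$ where necessary, we may assume that it is crosswise exactly at
$$S=\{e_1,e_2,e_3,n_1,n_2,n_3\}.$$

A relabelling of sheets that keeps the vertices crosswise either preserves $S$ or replaces all three $n_i$ by the $n_i'$. Hence **each $Q$ has exactly four such covers**. Moreover, $(Q,\sigma)$ determines $m=(m_1,m_2,m_3)$ up to three operations: renumbering the $u_i$, inverting all the $m_i$, and changing the sign of some $u_i$.

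## 3. The cubics

**Lemma 3** (Segre). *The nine-nodal cubics are the threefolds*
$$x_1x_2x_3=y_1y_2y_3,\qquad\textstyle\sum a_ix_i=\sum b_iy_i\qquad(a_ib_i\ne0).\tag{3}$$
*The planes containing no unmarked node are the nine planes $\Pi_{ij}=\{x_i=y_j=0\}$.*

*Proof.* Comparing gradients shows that (3) is singular at the nine points where just one $x_i$ and one $y_j$ are nonzero. The only other singular point is $(x_i,y_i)=(1/a_i,1/b_i)$, which occurs when $\prod a_i=\prod b_i$. All these points are nodes, and we mark the first nine.

Conversely, write a nine-nodal cubic as $tF_2+F_3=0$, with a marked node at the point where only $t$ is nonzero. Let $\Gamma$ be the curve of bidegree $(3,3)$ cut by $F_3$ on the smooth quadric $F_2=0$. Take $F_2$ as a local coordinate on $\mathbf P^3$. After a shift of $t$, the cubic becomes $tF_2+\gamma=0$, where $\gamma$ is a local equation of $\Gamma$ in the other two coordinates. So $\Gamma$ is nodal, and its nodes correspond to the other nodes of $X$.

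A curve of arithmetic genus 4 with at least 8 nodes has at least 5 components. As $\Gamma$ has degree 6, it consists of two lines from each ruling of the quadric and a plane section. If there is an unmarked node, then $\Gamma$ consists of six lines, and we take as plane section the two lines through that node.

Choose coordinates with $F_2=x_1x_2-y_1y_2$ and with the four lines cut out by $x_1x_2=0$. Then $F_3=x_1x_2\lambda+F_2\lambda'$ for linear forms $\lambda,\lambda'$. So $X$ is
$$x_1x_2(t+\lambda+\lambda')=y_1y_2(t+\lambda').$$
The six factors satisfy one linear relation, which gives (3). No coefficient vanishes: if $a_1=0$, say, the point where only $x_1$ is nonzero is singular with quadratic part $x_2x_3$, and is not a node.

Finally, let $\Pi\subset X$ be a plane other than the $\Pi_{ij}$. By unique factorization, after renumbering the $y_i$, it is $\{y_i=k_ix_i\}$ with $\prod k_i=1$. Then $a_i=k_ib_i$, so $\Pi$ contains the tenth node. ∎

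The cubic (3) is isomorphic to $X(\alpha)$ with $\alpha=\prod a_i/\prod b_i$.

### Normalizing the line

Renumber the $y_i$ so that the given ruling comes from $\Pi_{11},\Pi_{22},\Pi_{33}$. A good line $l$ lies in no plane of $X$, since such a plane would give a point of multiplicity at least 3 on $Q$. Hence no coordinate vanishes identically on $l$. Since $l$ meets each $\Pi_{ii}$, we have $y_i=k_ix_i$ on $l$, with $\prod k_i=1$.

Rescale the $y_i$ to make $k_i=1$, and then rescale each pair $(x_i,y_i)$ to make $b_i=a_i^{-1}$. Now $l$ is cut out on $X$ by $x=y$, and $\alpha=(a_1a_2a_3)^2$.

### The discriminant

Substitute $x_i=s_i+s_0u_i$ and $y_i=s_i-s_0u_i$, and put
$$d_i=\tfrac12(a_i-a_i^{-1}),\qquad c=\tfrac12\sum(a_i+a_i^{-1})u_i .$$
The plane through $l$ with parameter $u$, and its residual conic, are given by
$$\Lambda=\sum d_is_i+cs_0=0,\qquad \Phi=u_1s_2s_3+u_2s_3s_1+u_3s_1s_2+u_1u_2u_3s_0^2=0 .$$
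The matrix of $\Phi$ is $M=N\oplus(u_1u_2u_3)$, where $N$ is the matrix of the first three terms. One has $\det N=u_1u_2u_3/4$ and $d\cdot\mathrm{adj}(N)\,d=-D/4$, with
$$D=\sum d_i^2u_i^2-2\sum d_id_{i+1}u_iu_{i+1}.$$
Thus $D$ is the discriminant of $\Phi|_l$, and the equation of $Q$ is
$$4\,\Lambda\cdot\mathrm{adj}(M)\,\Lambda=u_1u_2u_3\,(c^2-D)=0 .$$
Expanding, we find that $c^2-D$ is the form (2) with
$$m_i=a_ia_{i+1},\qquad\text{so that}\qquad m_1m_2m_3=\alpha.\tag{4}$$
In particular, $l$ is good exactly when no $m_i$ equals $\pm1$.

### The double cover

On $L_i$ we have $D=r_i^2$, where $r_i=d_iu_i-d_{i+1}u_{i+1}$. The forms $c+r_i$ and $c-r_i$ on $L_i$ vanish at $n_i$ and $n_i'$ respectively. So $c$ and $r_i$ have no common zero on $L_i$.

*The cover is étale.* Off the triangle, $\Phi$ is nondegenerate, so its plane sections have rank at least 2. On $L_i$ we have
$$\Phi=s_{i+2}\,(u_is_{i+1}+u_{i+1}s_i).$$
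These two factors are independent modulo $\Lambda$, because $(c,r_i)\ne(0,0)$.

*Gluing at the vertices.* Let $L_i^0$ be the sheet formed by the lines $s_{i+2}=0$. At $e_i$ the conic is $s_{i+1}s_{i+2}=0$, and $L_{i-1}^0$ and $L_i^0$ give its two different components. So the gluing is crosswise.

*Gluing along $\Delta$.* A component $\lambda=0$ of a conic $\Phi\equiv\lambda\lambda'\pmod\Lambda$ determines a square root of $D$, namely $\rho=\det(d,\lambda',\lambda)$, formed from the coefficients of $s_1,s_2,s_3$. The other component gives $-\rho$. On $L_i^0$ we get $\rho=r_i$.

If $\Delta$ is smooth, its two sheets are $\Delta^0=\{\rho=c\}$ and $\Delta^1=\{\rho=-c\}$. Since $c=-r_i\neq0$ at $n_i$ and $c=r_i\ne0$ at $n_i'$, the gluing is crosswise at $n_i$ and straight at $n_i'$. The same holds when $\Delta$ is a line pair, by continuity in $a$: conics are simply connected, so the cover stays trivial over $\Delta$ and the gluing is locally constant.

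Thus $(X,l)$ gives the cover of §2 with the parameters (4). Every $m$ arises, from an $a$ that is unique up to sign. The three operations on $m$ are realized by renumbering, by $x\leftrightarrow y$, and by $(x_i,y_i)\mapsto(-x_i,-y_i)$. **This proves that (1) → (2) is a bijection.**

## 4. The curves

### The curve of genus 5

Let $q_1,q_2,q_3$ be quadratic forms in $t_0,t_1$ whose product has six distinct roots. Consider the smooth canonical curve
$$Y:\quad z_i^2=q_i(t_0,t_1)\qquad(i=1,2,3).\tag{5}$$
Let $\tau_i$ change the sign of $z_i$. The group $V=\{1,\tau_1\tau_2,\tau_2\tau_3,\tau_3\tau_1\}$ acts freely, with quotient $y^2=q_1q_2q_3$.

The net $\sum u_i(z_i^2-q_i)$ has discriminant $u_1u_2u_3\cdot\mathrm{disc}(\sum u_iq_i)$, a triangle and a conic. This decomposition is intrinsic to $(Y,V)$, since the $z_i$ span the nontrivial eigenspaces of $V$ in $H^0(K)$.

**Each quintic of §2 arises from exactly one pair $(Y,V)$.** Indeed, $\mathrm{disc}$ is a nondegenerate quadratic form on the three-dimensional space of binary quadratics. The matrix of $\Delta$ is the Gram matrix of the $q_i$, and every symmetric matrix is such a Gram matrix. Its principal minors of sizes 1 and 2 are, up to constants, the discriminants and resultants of the $q_i$. So the six roots are distinct exactly when $Q$ is nodal. In that case $q_1,q_2$ span a nondegenerate plane, so the Gram matrix determines the $q_i$ up to an isometry. Every isometry is induced by a linear substitution in $t_0,t_1$, and rescaling the $q_i$ does not change $Y$.

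The components of $Q$ are rational, so there is only one double cover branched exactly at all the nodes. Hence $\widetilde Q_\nu=W^1_4(Y)$, and **$\nu$ is even**.

**Lemma 4.** *If $Q_8$ acts freely on a curve $\widetilde C$ of genus 9, then $(\widetilde C/\{\pm1\},\,Q_8/\{\pm1\})$ is one of the pairs $(Y,V)$. A given pair has at most four such covers $\widetilde C\to Y$.*

*Proof.* The curve $C=\widetilde C/Q_8$ has genus 2. Let $(\eta_1,\eta_2):\pi_1(C)\to Q_8/\{\pm1\}=\mathbf F_2^2$ be the monodromy modulo $\pm1$. The commutator of two elements of $Q_8$ is $-1$ raised to the determinant of their images in $\mathbf F_2^2$. So the defining relation of $\pi_1(C)$ gives $\eta_1\cup\eta_2=0$.

Nonzero classes in $H^1(C,\mathbf F_2)$ correspond to pairs of Weierstrass points, and the cup product counts common points modulo 2. So $\eta_1,\eta_2$ are disjoint pairs, and the cover they define is (5).

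Every automorphism of $Q_8/\{\pm1\}$ lifts to $Q_8$, so for the count we may fix $(\eta_1,\eta_2)$. Its lifts to $Q_8$ differ by homomorphisms $\pi_1(C)\to\{\pm1\}$, so there are at most 16. The four inner automorphisms of $Q_8$ permute them freely without changing their kernels. ∎

### The point of order two

**Lemma 5.** *In the situation of the Fact, let $S$ be a set of $2k$ nodes of $Q$. Let $\sigma$ be obtained from the trivial line bundle by regluing with $-1$ at the points of $S$. Then*
$$\pi^*\sigma\in P\qquad\text{and}\qquad\varphi(\pi^*\sigma)=\sum_{n\in S}\theta_n-kK .$$

*Proof.* Let $\eta_n$ be the trivial bundle on $W$ reglued with $-1$ at the node $\theta_n$. Then $\eta_n^2$ is trivial and $\pi^*\sigma=\bigotimes_{n\in S}\eta_n$.

A neighbourhood of $\theta_n$ consists of two discs, on each of which $\iota$ is $s\mapsto-s$. Let $w$ be the point $s=\varepsilon$ of the first disc. Take the function equal to $(s-\varepsilon)/(s+\varepsilon)$ on the first disc and to $-1$ on the second. Its two values at the node agree, so it is a local equation for $w-\iota w$.

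The restrictions of this function to the two boundary annuli are transition functions for $\mathcal O_W(w-\iota w)$. As $\varepsilon\to0$, they tend uniformly to $1$ and $-1$. Hence
$$\mathcal O_W(w-\iota w)\to\eta_n\qquad\text{as } w\to\theta_n .$$
Since $P$ is closed, passing to the limit in (1) gives $\eta_n\otimes\eta_{n'}\in P$ and
$$\varphi(\eta_n\otimes\eta_{n'})=\theta_n-\theta_{n'}=\theta_n+\theta_{n'}-K .$$
Now split $S$ into pairs. ∎

Our set $S$ has six elements. So **$\sigma$ is orthogonal to $\nu$**, and $\mu=\sum_{n\in S}\theta_n-3K$.

The map $\pi$ induces an isomorphism of dual graphs. So $\pi^*$ is injective on the line bundles that are trivial on every component. Therefore the four covers $\sigma$ of $Q$ give **four distinct nonzero points $\mu$**. In particular, $\widetilde Y$ is connected of genus 9.

### The quaternion action

A tangent hyperplane to a rank 3 quadric $n$ cuts on $Y$ twice a divisor of class $\theta_n$. We choose one for each $n\in S$.

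- The quadric $e_i$ is $z_i^2=q_i$. Take a linear factor $g_i$ of $q_i$.
- Since $n_i\in\Delta$, we have $q_i-m_iq_{i+1}=v_i^2$ for a linear form $v_i(t_0,t_1)$. The quadric $n_i$ is then $z_i^2-v_i^2=m_iz_{i+1}^2$. Take $f_i=z_i-v_i$.

By Lemma 5, the cover defined by $\mu$ is
$$\boxed{\ \widetilde Y:\quad \zeta^2=F:=g_1g_2g_3\,(z_1-v_1)(z_2-v_2)(z_3-v_3).\ }\tag{6}$$

The involution $\tau_i$ changes only the factor $f_i$, and $f_i\cdot\tau_if_i=-m_iz_{i+1}^2$. Put
$$h_i=\sqrt{-m_i}\;\frac{z_{i+1}}{z_i-v_i}.$$
Then $\tau_iF=h_i^2F$ and $h_i\cdot\tau_ih_i=1$. So $\zeta\mapsto h_i\zeta$ lifts $\tau_i$ to an involution $\tilde\tau_i$ of $\widetilde Y$. Since $\tau_ih_{i+1}=h_{i+1}$ and $\tau_{i+1}h_i=-h_i$, we have
$$\tilde\tau_i\tilde\tau_{i+1}\zeta=h_ih_{i+1}\zeta,\qquad\tilde\tau_{i+1}\tilde\tau_i\zeta=-h_ih_{i+1}\zeta .$$
Thus each $(\tilde\tau_i\tilde\tau_{i+1})^2$ is the covering involution $\zeta\mapsto-\zeta$. The lifts of $V$ therefore form a noncyclic group of order 8 with a single involution. This group is $Q_8$. It acts freely, because $V$ and the covering involution do.

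So the four covers $\sigma$ of $Q$ give four distinct quaternion covers of $(Y,V)$. By Lemma 4 there are no others, and every curve in Theorem 1(3) lies over some $(Y,V)$. The correspondences $(Y,V)\leftrightarrow Q$ and $\sigma\mapsto\mu$ respect isomorphisms. Hence **(2) → (3) is a bijection**, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

### A quotient of genus 3

The elliptic quartic $B=Y/\tau_3\subset\mathbf P^3$ is the base curve of the pencil $L_1$. The chords belonging to a divisor class of degree 2 sweep out a quadric of this pencil. This gives the classical double cover $\mathrm{Pic}^2B\to L_1$, branched at the four cones $e_1,e_2,n_1,n_1'$.

Let $\kappa_1,\kappa_2,\kappa$ be the classes over $e_1,e_2,n_1$. Twice each of them is the hyperplane class $H$. For $b\in B$ we have $b+\tau_2b\sim\kappa_1$ and $b+\tau_1b\sim\kappa_2$.

In (6), replace $f_3$ by $z_1-v$, where $v^2=q_1-q_3/m_3$. This is another tangent hyperplane to $n_3$, so the cover is unchanged. Now $F$ does not involve $z_3$. Hence $\zeta^2=F$ defines a double cover $Z\to B$, and $Z$ is the quotient of $\widetilde Y$ by a lift of $\tau_3$.

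The line $z_1=v,\ z_2=v_2$ meets $B$ in two points $p,p'$ over the roots of $q_3$, say with $g_3(p)=0$. On $B$,
$$\begin{aligned}
\mathrm{div}\,g_3&=p+\tau_1p+\tau_2p+\tau_1\tau_2p,\\
\mathrm{div}\,f_2&=p+\tau_1p+p'+\tau_1p',\\
\mathrm{div}\,f_3&=p+\tau_2p+p'+\tau_2p'.
\end{aligned}$$
The forms $g_1,g_2,f_1$ cut out twice divisors of classes $\kappa_1,\kappa_2,\kappa$. So $\mathrm{div}\,F=R+2T$, where
$$R=p+\tau_1\tau_2p+\tau_1p'+\tau_2p',\qquad T\sim2H+\kappa-p+p' .$$
The cover $Z$ is thus determined by its branch divisor $R$ and the square root $3H-T\sim\kappa+p-p'$ of $R$.

### The elliptic curve

Choose an origin $o\in B$ with $2o\sim p+\tau_2p'\sim\kappa_1+p-p'$. Identify $B$ with $\mathrm{Pic}^2B$ by $b\mapsto\kappa_1+b-o$. Then $\kappa_2$ and $\kappa$ become points $\beta$ and $\gamma$ of order two, and $\tau_1\tau_2$ is translation by $\beta$. Moreover:

- $R$ consists of $\pm p$ and their translates by $\beta$;
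- the square root of $R$ is the divisor class $o+\gamma$;
- the double $[2]p$ in the group law corresponds to the class $p+p'$.

The coordinate $\xi=-m_1u_1/u_2$ on $L_1$ takes the values $\infty,0,1$ at $o,\beta,\gamma$. It presents $B$ as
$$y^2=\xi(\xi-1)(\xi-k),\qquad k=m_1^2 .$$
Translation by $\beta$ acts by $\xi\mapsto k/\xi$.

On the chord $pp'$ we have $z_1^2-q_1=-q_3/m_3$ and $z_2^2-q_2=-m_2q_3$. So this chord lies on the quadric with $u_1/u_2=-m_2m_3$. By (4), $\xi([2]p)=\alpha$. With $\xi_0=\xi(p)$, the duplication formula gives
$$\alpha=\frac{(\xi_0^2-k)^2}{4\xi_0(\xi_0-1)(\xi_0-k)}.\tag{7}$$

The function $G=(\xi-1)(\xi-\xi_0)(\xi-k/\xi_0)$ has divisor $R-2(3o-\gamma)$, and $3o-\gamma\sim o+\gamma$. So $Z$ is obtained from $B$ by adjoining $\sqrt G$.

Thus $Z$ is a $(\mathbf Z/2)^2$-cover of the $\xi$-line. Its three intermediate curves are $B$, a curve $E$ branched at $\{\infty,1,\xi_0,k/\xi_0\}$, and a curve branched at $\{0,k,k/\xi_0,\xi_0\}$. The last two are isomorphic by $\xi\mapsto k/\xi$. Hence $\mathrm{Prym}(Z/B)$ is isogenous to $E^2$.

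Up to isogeny, $\mathrm{Prym}(Z/B)$ is one of the two eigenvarieties of $\tilde\tau_3$ on $\mathrm{Prym}(\widetilde Y/Y)$. These are exchanged by $\tilde\tau_1$. So $\mathrm{Prym}(\widetilde Y/Y)$ is isogenous to $E^4$.

A Legendre parameter of $E$ is
$$\lambda=\frac{\xi_0-1}{k/\xi_0-1}=\frac{\xi_0(\xi_0-1)}{k-\xi_0}.$$
By (7), $(\lambda-1)^2/\lambda=-4\alpha$. Therefore
$$j(E)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}=\frac{64(4\alpha-1)^3}{\alpha}.$$

### Independence of the line

For fixed $\alpha$, all good lines in all rulings have their parameters on the connected surface $m_1m_2m_3=\alpha$, $m_i\ne\pm1$. Only countably many principally polarized abelian varieties are isogenous to $E^4$. So the Prym map is constant on this surface.

### Surjectivity

The $A_\alpha$ come from a connected family of polarized fourfolds with an action of a definite quaternion algebra. The corresponding connected Shimura variety has dimension one [Sh]. Let $\Sigma$ be its image in $\mathcal A_4$, an irreducible curve.

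The holomorphic map $\alpha\mapsto A_\alpha$ from $\mathbf C^*$ to $\mathcal A_4$ is proper. Indeed, the map $\widetilde Y\to E$ of degree 4 induces a homomorphism $E\to A_\alpha$ under which the polarization pulls back to one of fixed degree. Suppose $A_\alpha$ stays in a compact set. Then, in the metric given by the polarization, the period lattice of $E$ has fixed covolume and its nonzero vectors have length bounded below. So $j(E)$ is bounded, and $\alpha$ stays away from $0$ and $\infty$.

The image is therefore a closed analytic curve in $\Sigma$, and so equals $\Sigma$. ∎

**Remark.** For the Segre cubic, $\alpha=1$ and $j(E)=1728$, in agreement with [V]. With $h=-64/\alpha$, the formula becomes the classical parametrization $j=(h+256)^3/h^2$ of $Y_0(2)$. The Atkin–Lehner involution $h\mapsto4096/h$ becomes $\alpha\mapsto1/\alpha$, which is the exchange $x\leftrightarrow y$. This agrees with the description in [DL] of both moduli spaces as $Y_0(2)/w_2$.
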